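# A short proof that Tseitin formulas are hard for SubCubeSums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main lower bound of Filmus, Mahajan, Sood and Vinyals in *MaxSAT Resolution and Subcube Sums* states that Tseitin contradictions on graphs with edge expansion $c>10$ need SubCubeSums refutations of exponential size. We prove it in half a page, by multiplying the refutation by one explicit function and averaging. The proof uses no outside result, needs only $c>2$, and improves the exponent from $(c/10-1)n$ to $(c/2-1)n$. Separately, we extend the argument to all connected graphs and to sums of nonnegative product functions.

## 1. The theorem and its history

Let $G=(V,E)$ be a graph with $n\ge 3$ vertices. For $U\subseteq V$, let $\delta(U)$ be the set of edges with exactly one end in $U$. For $c>0$, the graph is a *$c$-expander* if $|\delta(U)|\ge c|U|$ whenever $|U|\le n/2$.

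Fix $b\in\{0,1\}^V$ with odd sum. The *Tseitin contradiction* has a Boolean variable $x_e$ for each edge $e$, and at each vertex $v$ the constraint
$$\sum_{e\ni v}x_e\equiv b_v \pmod 2 .$$
The constraint is encoded by one clause for each assignment to the edges at $v$ that violates it. So the number $\operatorname{viol}(x)$ of clauses falsified by $x\in\{0,1\}^E$ equals the number of violated vertices.

A *subcube* of $\{0,1\}^E$ is obtained by fixing the values of some edges and leaving the others free. A *SubCubeSums refutation of size $s$* is a list of subcubes $Q_1,\dots,Q_s$, with repetitions allowed, such that
$$\operatorname{viol}-1=\sum_{i=1}^s \mathbf 1_{Q_i}\qquad\text{on }\{0,1\}^E. \tag{1}$$
In [3], $s$ is called the combinatorial size.

**Theorem 1.** *If $G$ is a $c$-expander, then every SubCubeSums refutation of a Tseitin contradiction on $G$ has size at least $2^{(c/2-1)n}$.*

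### Previous proofs

- **The original proof.** Filmus, Mahajan, Sood and Vinyals [3] prove the bound $2^{(c/10-1)n}/15$ for regular $G$ of constant degree, with $n$ odd, $b$ all ones and $c>10$. They count the assignments in a subcube that violate one, three and five vertices, using the charges of its components. Markov's inequality, under a suitable distribution on subcubes, shows that many subcubes are "light". They then show that light subcubes fix many edges. The argument is related to a degree lower bound of Göös, Jain and Watson [4].

- **Through degree.** An exponential bound also follows from Grigoriev's degree lower bound [5] and the size–degree trade-off of Atserias and Hakoniemi [1]. This route covers stronger proof systems, but it needs both theorems. The trade-off is proved by induction over restrictions, using a duality theorem.

- **Through hyperplane separation.** Part [7] recently treated the more general problem of writing $\operatorname{viol}-\varepsilon$ as a sum of nonnegative product functions. Adapting Rothvoß's method, he uses a signed witness to show that $2^{\Omega(\varepsilon n)}$ terms are needed when $\varepsilon=\omega(\log n/n)$. The result is stated for bridgeless regular $c$-expanders of girth greater than $4/c$.

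### What is new

The main contribution is the proof in Section 2. Theorem 1 contains the theorem of [3], with weaker hypotheses and a larger exponent. Its proof needs no counting of solutions, no analysis of charges, no restrictions and no degree lower bound.

The general method is known. Bounding size by a linear functional that is almost nonnegative on subcubes is weak linear programming duality. It is the pseudo-measure method of de Rezende, Potechin and Risse [2], who used it for clique formulas; see also Potechin and Zhang [8]. Our functional is a version of the pseudo-expectation of Grigoriev [5] and Schoenebeck [11]. Looking at the largest component left after deleting edges is standard for Tseitin formulas.

The observation that shortens the proof is that this pseudo-expectation, when truncated at $n/2$ *vertices*, has a density bounded by $2^n$. It can therefore be applied directly to subcubes of every width.

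Section 3 gives two further results that, to my knowledge, are new. Theorem 1 does not depend on them.

## 2. Proof of Theorem 1

All expectations are over a uniformly random $x\in\{0,1\}^E$. Put
$$\chi_v(x)=(-1)^{b_v+\sum_{e\ni v}x_e},\qquad \chi_U=\prod_{v\in U}\chi_v,\qquad \varphi=\sum_{U\subseteq V,\ |U|<n/2}\chi_U .$$
Thus $\operatorname{viol}=\sum_v(1-\chi_v)/2$. Flipping an edge of $\delta(U)$ changes the sign of $\chi_U$, so
$$\mathbb E[\chi_U\mathbf 1_Q]=0\quad\text{whenever the subcube $Q$ leaves an edge of $\delta(U)$ free.} \tag{2}$$

**Step 1: $\mathbb E[\varphi]=1$ and $\mathbb E[\varphi\cdot\operatorname{viol}]=0$.**

An expander is connected, so (2), applied to the whole cube, gives $\mathbb E[\chi_U]=0$ unless $U$ is $\emptyset$ or $V$. Hence only $U=\emptyset$ contributes to $\mathbb E[\varphi]$. Since $\chi_U\chi_v=\chi_{U\triangle\{v\}}$, only $U=\{v\}$ contributes to $\mathbb E[\varphi\chi_v]$. Both expectations therefore equal $1$, and so $\mathbb E[\varphi(1-\chi_v)]=0$ for every $v$.

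**Step 2: $\mathbb E[\varphi\mathbf 1_Q]\ge-2^{\,n-cn/2}$ for every subcube $Q$.**

Let $S$ be the set of edges fixed by $Q$, and consider the components of $G-S$.

*Case A: some component $K$ has more than $n/2$ vertices.* Every subset of $V\setminus K$ occurs in the sum defining $\varphi$. Any other $U$ in that sum meets $K$ but is too small to contain it. Since $K$ is connected by free edges, $\delta(U)$ then contains a free edge, and $U$ contributes nothing by (2). Hence
$$\mathbb E[\varphi\mathbf 1_Q]=\mathbb E\Big[\mathbf 1_Q\sum_{U\subseteq V\setminus K}\chi_U\Big]=\mathbb E\Big[\mathbf 1_Q\prod_{v\notin K}(1+\chi_v)\Big]\ge0 .$$

*Case B: every component has at most $n/2$ vertices.* Summing the expansion inequality over the components $K$ gives $2|S|\ge\sum_K|\delta(K)|\ge cn$. Since $|\varphi|\le2^n$,
$$\mathbb E[\varphi\mathbf 1_Q]\ge-2^n\cdot2^{-|S|}\ge-2^{\,n-cn/2}.$$

**Conclusion.** Multiply (1) by $\varphi$ and take expectations. Steps 1 and 2 give $-1\ge-s\cdot2^{\,n-cn/2}$, that is, $s\ge2^{(c/2-1)n}$. ∎

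## 3. Two extensions

### 3.1 All connected graphs

Theorem 1 says nothing when $c\le2$. A more careful count in Case B removes this restriction.

**Theorem 2.** *If $G$ is connected and has treewidth $t\ge2$, then every SubCubeSums refutation of a Tseitin contradiction on $G$ has size at least $2^{(t+1)/6}$.*

We use the standard fact that the treewidth of a graph is the maximum treewidth of its blocks. We also use the following result of Reed [9]; see also [6].

> Every graph $H$ of treewidth $t$ has a vertex set $W$ such that, for every set $X$ of fewer than $(t+1)/2$ vertices, some component of $H-X$ contains more than half of $W$.

*Proof.* Choose such a set $W$ in a block $H$ of $G$ of treewidth $t$. It has three properties.

1. $|W|\ge3$. To see this, take $X$ to be a single vertex of $W$.
2. No bridge of $G$ separates two vertices of $W$, because $H$ is 2-connected.
3. Deleting fewer than $(t+1)/2$ edges from $G$ leaves a component containing more than half of $W$. To see this, let $X$ consist of one end of each deleted edge of $H$.

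Call $U\subseteq V$ *small* if $|U\cap W|<|W|/2$, and now put $\varphi=\sum_{U\text{ small}}\chi_U$. By property 1, the empty set and the singletons are small, and their complements are not. So Step 1 holds unchanged. It suffices to prove that
$$\mathbb E[\varphi\mathbf 1_Q]\ge-2^{-(t+1)/6}\quad\text{for every subcube }Q. \tag{3}$$

Let $S$ be the set of edges fixed by $Q$. If a component of $G-S$ contains more than half of $W$, the argument of Case A gives $\mathbb E[\varphi\mathbf 1_Q]\ge0$.

Otherwise, let $k$ be the number of components and put $\rho=|S|-k+1$. By (2), only unions of components contribute to $\mathbb E[\varphi\mathbf 1_Q]$. At most $2^{k-1}$ of these are small, since a set and its complement cannot both be small. Hence
$$\mathbb E[\varphi\mathbf 1_Q]\ge-2^{k-1}2^{-|S|}=-2^{-\rho}.$$

It remains to show that $\rho\ge(t+1)/6$. Contract each component to a node. The edges of $S$ form a connected multigraph on these nodes, consisting of a spanning tree $T$ and $\rho$ extra edges. Choose a weighted centroid $z$ of $T$, so that each *branch* (component of $T-z$) contains at most half of $W$.

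Delete from $G$ the extra edges. For each branch containing an end of an extra edge, also delete the tree edge joining that branch to $z$. At most $3\rho$ edges have been deleted.

A branch that is still attached to $z$ is attached by a bridge of $G$. It contains at most half of $W$, so by property 2 it contains none of $W$. The node $z$ and each detached branch contain at most half of $W$. Thus no remaining component contains more than half of $W$. Property 3 gives $3\rho\ge(t+1)/2$, which proves (3). ∎

Theorem 2 covers bounded-degree expanders for every $c>0$. Indeed, a graph of treewidth $t$ has a set of at most $t+1$ vertices whose removal leaves components of at most $n/2$ vertices [10]. In a $c$-expander of maximum degree $d$, apply the count of Case B to the edges incident to this set. It gives $d(t+1)\ge cn/2$. So for $n>4d/c$, every refutation has size at least $2^{cn/(12d)}$.

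### 3.2 Real coefficients, product functions and small shifts

A *nonnegative product function* has the form $\prod_{e\in E}g_e(x_e)$, with each $g_e\colon\{0,1\}\to\mathbb R_{\ge0}$. Nonnegative multiples of subcube indicators are examples.

**Corollary 3.** *Let $G$ satisfy the hypothesis of Theorem 1 or Theorem 2, and let $N$ be the corresponding lower bound. If $0<\varepsilon\le1$ and $\operatorname{viol}-\varepsilon$ is a sum of $r$ nonnegative product functions, then $r\ge\varepsilon N/n$.*

*Proof.* Write each nonzero term as $\lambda\prod_e g_e(x_e)$, where $\max g_e=1$ for all $e$. Then $\lambda$ is the maximum value of the term, so $\lambda\le n$.

Each $g_e$ is a convex combination of the constant $1$ and the indicator of one value of $x_e$. So $\prod_e g_e$ is a convex combination of subcube indicators. (Part [7] also decomposes product terms into subcubes.)

Let $\varphi$ be the function used to prove the relevant theorem. By Step 2 or (3), the expectation of $\varphi$ times any one term is at least $-n/N$. By Step 1,
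$$-\varepsilon=\mathbb E[\varphi\cdot(\operatorname{viol}-\varepsilon)]\ge-rn/N. \qquad ∎$$

On bounded-degree expanders, this improves the bound $2^{\Omega(\varepsilon n)}$ of [7] to $\varepsilon\,2^{\Omega(n)}$, with no girth assumption. The bound stays exponential for all $\varepsilon\ge2^{-\gamma n}$, where $\gamma>0$ depends only on the degree and the expansion.
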